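# Optimal Prize Design in Multidimensional Contests beyond the Pure-Equilibrium Region

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study effort-maximizing prize rules in $n$-battle Tullock contests between two asymmetric players, allowing mixed equilibria. Fan, Kuang, and Lu (2026) solve this problem when discriminatory power $r$ is at most of order $1/n$. Under identity independence, we extend their tie-margin theorem to a sharp bound $r_n^*\sim1.311/\sqrt n$. Under identity dependence, we find maximal effort in closed form for every $n$, every cost ratio, and every $r\le1$, apart from one explicit parameter window. A headstart rule with a tie share is optimal. With many battles and cost ratio $\kappa$, identity independence retains exactly the fraction $\kappa/(2\kappa-1)$ of maximal effort, and its optimum can require mixed strategies.

## 1 Introduction

When two rivals are compared in many dimensions, an organizer must decide how their records translate into rewards. A steep reward creates strong marginal incentives. It may also lead a contestant to withdraw or to randomize, and first-order conditions then no longer determine effort. Which rule is best once these responses are taken into account?

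Fan, Kuang, and Lu (2026), henceforth FKL, answer this question in the region where *every* rule has a pure equilibrium. For $r\le1/\lceil n/2\rceil$, the best identity-independent rule is majority with a tie margin. For $r\le1/n$, the best identity-dependent rule is majority with a headstart. They leave design outside these regions open. The difficulty is that a candidate must be compared with rules whose equilibria are mixed and have no explicit form.

As a foundation, we derive two bounds on expenditure that hold in every equilibrium, pure or mixed. They yield three results.

First, the tie-margin characterization holds for every cost ratio up to an explicit bound $r_n^*$ and fails just above it (Theorem 1). This bound is about $0.66\sqrt n$ times FKL's. With 101 battles, it raises the admissible power from about $0.02$ to about $0.13$.

Second, we solve the identity-dependent problem for $0<r\le1$ (Theorem 2). FKL's headstart is optimal as long as both players are willing to participate. Beyond that point, the organizer splits the prize unequally at one score. When discrimination is strong enough, the whole prize is dissipated, whatever the cost asymmetry. The one window we exclude has $2/3<r<1$ and a weaker player who expects at least one but fewer than two victories.

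Third, we determine the identity-independent optimum, and hence the cost of neutrality, when there are many battles (Theorem 3).

**Related literature.** The model and both first-order solutions are due to FKL, who build on Klumpp and Polborn (2006). Tie margins go back to Nalebuff and Stiglitz (1983), and Feng, Jiao, Kuang, and Lu (2024) study headstart rules in team contests. The closest later work is Kuang and Lu (2026). For identity-independent rules and $r\le1$, they prove existence, equal expected expenditures, and equivalence of equilibrium outcomes. They also study uniqueness and the structure of mixed equilibria, taking the rule as given. Lemma 1 adapts their preliminary results to identity-dependent rules, and we use their supporting-line test and a version of their imitation argument. For a single battle, Wang (2010) optimizes discriminatory power and Ewerhart (2017) compares optimally biased contests. The equilibrium with partial withdrawal in Appendix B is of the kind found by Wang.

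## 2 Model

Players $A$ and $B$ choose efforts in $n$ battles at constant marginal costs $c_A\le c_B$. Let $\kappa=c_B/c_A$. At efforts $x_A,x_B$ in a battle, $B$ wins it with probability $x_B^r/(x_A^r+x_B^r)$, or $1/2$ if both efforts are zero. Battles are independent given efforts. Throughout, $0<r\le1$.

**Prize allocation rules.** A rule is a nondecreasing function $v:\{0,\dots,n\}\to[0,1]$. If $B$ wins $k$ battles, he receives $v(k)$ and $A$ receives $1-v(k)$. The rule is identity independent, or *neutral*, if $v(k)+v(n-k)=1$. The organizer maximizes expected total effort $\mathbf{TE}$. Constant rules induce no effort, and stretching the range of a rule scales up efforts proportionally. We therefore take $v(0)=0$ and $v(n)=1$.

Suppose $B$ wins each battle with probability $q$, and put $p=1-q$. Let $\theta_k=\binom nkq^kp^{n-k}$ and $H_k=\sum_{s\ge k}\theta_s$. We identify a rule with $B$'s expected prize
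$$F(q)=\sum_{k=1}^na_kH_k(q),\qquad a_k=v(k)-v(k-1).$$
Its incentive strength is $\varphi_F=pqF'$. For $F=H_k$ this equals
$$\varphi_k=kp\,\theta_k=(n-k+1)q\,\theta_{k-1}=\sum_{s\ge k}(s-nq)\theta_s.\tag{1}$$

**Definition.** The *headstart rules* are the $H_k$. A *headstart rule with a tie share* is $H_{j+1}+\gamma\theta_j$ with $\gamma\in[0,1]$: player $B$ receives the whole prize above $j$ victories and the share $\gamma$ at exactly $j$. The *tie-margin rule* with threshold $T>n/2$ is $(H_T+H_{n+1-T})/2$. We index it by the winning lead $l=2T-n$ and write $\psi_l$ for its incentive strength.

Majority rule is the tie-margin rule with $l\le2$. The neutral rules are exactly the convex combinations of tie-margin rules.

## 3 Equilibrium expenditure

### 3.1 Reduction to uniform strategies

A uniform strategy puts the same, possibly random, effort on every battle. FKL (Proposition 1 and Online Appendix A.5) prove the following for $r\le1$ and both classes of rules. Every equilibrium of the game restricted to uniform strategies is an equilibrium of the full game. If the restricted game has an equilibrium, all equilibria of the full game are uniform.

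We therefore describe strategies by total expenditures, $x$ for $A$ and $y$ for $B$. For $(x,y)\neq(0,0)$,
$$q(x,y)=\frac{\bar qy^r}{\bar px^r+\bar qy^r},\qquad \bar q=\frac1{1+\kappa^r},\qquad \bar p=1-\bar q.$$
Square brackets denote evaluation at the expenditure ratio $t=y/x$. Thus $F[t]=F(q(1,t))$ and $F[1]=F(\bar q)$. Let $f=r\varphi_F$, so that $f[t]=t\,dF[t]/dt$, and set $f=0$ when $xy=0$.

**Lemma 1.** *Every rule has an equilibrium. In all equilibria $(X,Y)$, both players have the same expected expenditure $e>0$, and $B$ has the same expected prize $h$. Moreover, $h$ is the value of the zero-sum game in which $B$ receives $F-y+x$, and*
$$e\le h\le1-e,\qquad \mathbf{TE}=(c_A^{-1}+c_B^{-1})\,e.$$

**Proof.** Expenditures above one are dominated, so restrict them to $[0,1]$. A compact game has a mixed equilibrium if the sum of payoffs is continuous and the mixed extension is payoff secure (Reny, 1999, Proposition 5.1 and Corollary 5.2). Here the sum is $1-x-y$. Moving an atom at zero to a small positive level loses arbitrarily little and makes the player's payoff continuous in the opponent's strategy. This gives payoff security.

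Best responses $x$ and $y$ satisfy the first-order conditions
$$\mathbb E f[Y/x]=x,\qquad \mathbb E f[y/X]=y,\tag{2}$$
which hold trivially at zero. Hence $\mathbb EX=\mathbb Ef=\mathbb EY$. This number is positive, since mutual inactivity is not an equilibrium. Adding the opponent's expenditure to each payoff makes the game constant-sum, so equilibrium strategies are interchangeable. Thus $e$ is common to all equilibria, and $h$ is the value. Finally, the payoffs $h-e$ and $1-h-e$ are nonnegative. ∎

The organizer thus maximizes $e$. By (2), the only pure candidate is $x=y=e=r\varphi_F(\bar q)$. It is an equilibrium exactly when
$$e(1-1/t)\le F[t]-F[1]\le e(t-1)\qquad\text{for all }t>0.\tag{3}$$

### 3.2 Bounds for mixed equilibria

For a function $G$ on $[0,1]$, let $\widehat G$ be the infimum of $\Lambda(\bar q)$ over affine functions $\Lambda\ge G$. The map $G\mapsto\widehat G$ is convex.

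**Lemma 2.** *(i) For every $\delta\in[0,1]$, we have $e+\delta h\le\widehat{f+\delta F}$.*

*(ii) Suppose $f[t]\le C\{1+\alpha(1/t-1)+\beta(t-1)\}$ for all $t>0$, where $\alpha,\beta\in[0,1)$ and $\sqrt\alpha+\sqrt\beta\le1$. Then $e\le C$, and equality requires every equilibrium to be pure.*

**Proof.** (i) Let $\Lambda\ge f+\delta F$ be affine in $q$. If $\Lambda$ is nondecreasing, fix a best response $x\ge e$ of $A$. By (2) and indifference, the expectation of $f+\delta F$ against $Y$ is
$$x+\delta(e+h-x)\ge e+\delta h.$$
Since $q(x,\cdot)$ is concave, $\mathbb Eq(x,Y)\le q(x,e)\le\bar q$. Hence $e+\delta h\le\Lambda(\bar q)$.

If $\Lambda$ is decreasing, fix a best response $y\ge e$ of $B$. The expectation against $X$ is $y+\delta(h-e+y)\ge e+\delta h$. Convexity of $q(\cdot,y)$ gives $\mathbb Eq(X,y)\ge\bar q$, and the same conclusion follows.

(ii) Raising $\alpha$ and $\beta$ by the same amount preserves the hypothesis. We may therefore take $\beta=\lambda^2$ and $\alpha=(1-\lambda)^2$ with $0<\lambda<1$. The hypothesis becomes
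$$\sqrt{f/(xy)}\le\sqrt C\,\{\lambda/x+(1-\lambda)/y\}.$$
Let $\widetilde{\mathbb E}$ be expectation with density $f/e$ relative to the equilibrium distribution. By (2), $\widetilde{\mathbb E}[1/X]=\mathbb P(X>0)/e\le1/e$, and likewise for $Y$. Independence gives $\widetilde{\mathbb E}[XY/f]=e$. By Jensen's inequality,
$$e^{-1/2}\le\widetilde{\mathbb E}\sqrt{f/(XY)}\le\sqrt C/e.$$
Thus $e\le C$. Equality forces $X,Y>0$ and makes $\lambda/X+(1-\lambda)/Y$ almost surely constant. By independence, $X$ and $Y$ are then constant. ∎

## 4 Optimal prize design

### 4.1 Identity-independent prize design

For $n\le2$, FKL already cover all $r\le1$. For $n\ge3$, put $m=2\lceil n/2\rceil-1$ and
$$r_n^*=\frac{2\sqrt m}{m+1}\,I_m,\qquad I_m=\int_0^1\frac{du}{\sqrt{1+(m-1)(1-u^{2/(m+1)})}}.$$
Both $(m-1)/(m+1)$ and $(m+1)(1-u^{2/(m+1)})$ increase with $m$. So $I_m$ decreases from $I_3=2\sqrt3-8/3<0.8$ to $\int_0^1(1-2\ln u)^{-1/2}du\approx0.6557$. FKL's bound is $2/(m+1)$.

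**Theorem 1.** *Let $n\ge3$.*

*(i) If $0<r\le r_n^*$, then for every cost ratio the optimal neutral rules are exactly the convex combinations of the tie-margin rules that maximize $\psi_l(\bar q)$. Each has a unique equilibrium. It is pure, with $e=r\max_l\psi_l(\bar q)$.*

*(ii) For every $r>r_n^*$ sufficiently close to $r_n^*$, this characterization fails at some cost ratio: majority rule maximizes $\psi_l(\bar q)$ but is not optimal.*

FKL's bound is set by majority rule under extreme asymmetry, where the organizer would not choose that rule. She abandons it once $\bar p-\bar q$ exceeds $1/\sqrt m$. The bound $r_n^*$ is the power at which the weaker player's payoff vanishes at this switching point. Appendix A shows that no other deviation binds earlier and that no rule gains by inducing mixed play.

### 4.2 Identity-dependent prize design

Let $K$ be binomial with parameters $(n,\bar q)$, let $\mu$ be a median of $K$, and put $d=|n\bar q-\mu|$. Hamza (1995) proves that the mean and median of a binomial distribution differ by less than $\ln2$. In particular, an integer mean is the median. Define
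$$e^*=\frac12\min\left\{r\,\mathbb E|K-n\bar q|,\ \ \frac{r\,\mathbb E|K-\mu|+rd}{1+rd},\ \ 1\right\}.$$
This expression is symmetric in the players. In this subsection and Appendix B, we exchange their names if necessary so that $\mu=j:=\lfloor n\bar q\rfloor$. Player $B$ then need not be the weaker one. We call
$$2/3<r<1\quad\text{and}\quad1\le n\min\{\bar p,\bar q\}<2$$
the *exceptional window*.

**Theorem 2.** *For every $n$, every cost ratio, and every $0<r\le1$, all rules satisfy $e\le e^*$. Outside the exceptional window, a headstart rule with a tie share attains $e^*$:*

*(a) If $r\varphi_{j+1}(\bar q)\le H_{j+1}(\bar q)$, then $H_{j+1}$ is optimal and has a pure equilibrium. This case also holds inside the window.*

*(b) If (a) does not apply and $r\,\mathbb E|K-j|<1$, then $H_{j+1}+\gamma\theta_j$ is optimal, where $\gamma$ makes $B$'s expected prize at $\bar q$ equal to $e^*$. It has a pure equilibrium in which $B$'s payoff is zero.*

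*(c) If $r\,\mathbb E|K-j|\ge1$, then $e^*=1/2$, so the whole prize is dissipated.*

The three cases correspond to the three terms in $e^*$. Case (a) gives FKL's rule and value. In case (b), the tie share gives up just enough incentive strength to keep $B$ in the contest. In case (c), we adjust the rule until the two payoffs are equal, and show that both are then zero. For fixed $\bar q$ and large $n$, both transitions occur near $r=\sqrt{\pi/(2n\bar p\bar q)}$.

Appendix B gives the proof. It also shows that $e^*$ is unattainable in part of the window, so some exception is necessary.

**Example (Seven battles).** For $n=7$, Theorem 1 raises the bound from $0.25$ to $r_7^*\approx0.477$. For Theorem 2, take $r=1$ and $\kappa=2$, so that $\bar q=1/3$ and $j=2$. Case (b) applies. The weaker player should receive the whole prize for three or more victories and the share $181/896$ for two. Each player spends $1433/2916\approx0.491$.

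### 4.3 Many battles and the cost of neutrality

**Theorem 3.** *(i) Every neutral rule satisfies $e\le\kappa/(4\kappa-2)$.*

*(ii) For each $r\in(0,1]$ and $\bar\kappa\ge1$, there is $N$ such that a neutral rule attains this bound whenever $n\ge N$ and $\kappa\le\bar\kappa$.*

*(iii) If $0<\ln\kappa<8/(nr)^2$, no pure equilibrium of a neutral rule attains it.*

Under neutrality, $A$ can imitate $B$'s distribution of efforts and obtain $1/2-e/\kappa$. Thus $1/2-e/\kappa\le1-h-e\le1-2e$, which proves (i). Appendix C proves the other parts.

For fixed $r$, bounded $\kappa$, and large $n$, case (c) of Theorem 2 applies. The ratio of the two optimal total efforts is then exactly
$$\frac{\mathbf{TE}^*_{\rm NI}}{\mathbf{TE}^*_{\rm ID}}=\frac{\kappa}{2\kappa-1}.$$
In FKL's region, neutrality is costless for odd $n$ up to a cost ratio of about $7.39$. With many battles, any asymmetry makes it costly. Parts (ii) and (iii) also show that, for large $n$ and slightly unequal costs, no optimal neutral rule has a pure equilibrium.

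## 5 Concluding remarks

Tie margins remain optimal up to a sharp bound of order $1/\sqrt n$. Headstarts, supplemented by a tie share, are optimal for $r\le1$ outside one window. We have not determined the identity-dependent optimum throughout that window, or the neutral optimum for $r>r_n^*$ and moderate $n$. Theorem 3 shows that a general solution of the latter problem must admit mixed equilibria. For $r>1$, the reduction to uniform strategies is no longer available.

## Appendix A. Proof of Theorem 1

Write $\zeta=\ln(p/q)=\bar\zeta-r\ln t$, where $\bar\zeta\ge0$. Put $\tau_l=\tanh(l\zeta/2)$ and $\Delta=\tau_1=p-q$. By (1), $\psi_l$ is proportional to $\cosh((l-1)\zeta/2)/\cosh^{n+1}(\zeta/2)$, so
$$S_l:=-\frac{d\ln\psi_l}{d\zeta}=\frac{(n+1)\Delta-(l-1)\tau_{l-1}}2.$$
Let $\Psi=\max_l\psi_l$, which is even in $\zeta$, and let $C=r\Psi(\bar\zeta)$.

For $\zeta\ge0$, the sum in (1) shows that $\psi_l-\psi_{l+2}$ has the sign of $l-n\Delta\tau_l$. A maximizing $l$ therefore satisfies $n\Delta\tau_l\le l$, and also $n\Delta\tau_{l-2}\ge l-2$ if $l\ge3$. Since $\tau_l/l$ is nonincreasing in $l$, majority rule is the unique maximizer for $\Delta<1/\sqrt m$. It ties with the next rule at $\Delta=1/\sqrt m$ and is not a maximizer beyond. Denote this switching point by $\zeta_m$, or $q_m$. Put
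$$S^*=\frac{m+1}{2\sqrt m},\qquad\eta=S^*-\frac{\sqrt{n+1}}2>0.$$
Note that $r_n^*S^*=I_m<0.8$.

**Step 1: Slopes.** If $l$ is maximizing at $\zeta\ge0$, we claim that, for all $u\ge0$,
$$S_l(\zeta+u)\le\frac{m+1}2\tanh\frac{\zeta_m+u}2-\eta\,\mathbf 1\{l\ge3\},\qquad S_l(\zeta)\ge-q\,\mathbf 1\{l\ge3\}.\tag{4}$$
For $l\le2$, this follows from $S_l=(m+1)\Delta/2$ and $\zeta\le\zeta_m$. Let $l\ge3$. The second inequality follows from $l-1\le n\Delta+1$.

For the first, put $D=1-\frac{l-2}l\tau_l\tau_{l-1}$. The subtraction formula for $\tanh$ and concavity of $\tau_l$ in $l$ give
$$l\Delta D=2\Delta+(l-2)(\tau_l-\tau_{l-1})\le2\Delta+\tau_l-\tau_2=\tau_l+\Delta^2\tau_2\le(1+\Delta^2)\tau_l.$$
Since $n\Delta\le l/\tau_l$, we obtain $n\Delta^2D\le1+\Delta^2$. Also $nD\le n-\Delta^2$. Hence
$$(n\Delta D)^2\le nD(1+\Delta^2)=nD+n\Delta^2D\le n+1.$$
Using $n\Delta\tau_l\le l$ again, $n\Delta-(l-2)\tau_{l-1}\le n\Delta D\le\sqrt{n+1}$. Therefore
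$$2S_l(\zeta+u)\le n\tanh\tfrac{\zeta+u}2-(l-2)\tau_{l-1}(\zeta)\le\sqrt{n+1}+n\left(\tanh\tfrac{\zeta+u}2-\tanh\tfrac\zeta2\right).$$
Now (4) follows from $\zeta\ge\zeta_m$, $n\le m+1$, and concavity of $\tanh$. In particular, $\ln\Psi$ is $S^*$-Lipschitz on the real line.

**Step 2: Pure equilibrium.** Let $l$ be maximizing at $\bar\zeta$, and put $\omega_\pm(u)=\psi_l(\bar\zeta\pm u)/\psi_l(\bar\zeta)$. Condition (3) reads
$$r\{1-\exp(-u/r)\}\le\int_0^u\omega_\pm\le r\{\exp(u/r)-1\}\qquad(u\ge0).$$
The upper bound holds because $\omega_\pm(u)\le\exp(S^*u)$ and $rS^*<1$.

For the lower bound, it suffices to find a log-concave $\omega\le\omega_\pm$ with $\omega(0)=1$ and $\int_0^\infty\omega\ge r$. Indeed, $\omega(u)-\exp(-u/r)$ changes sign at most once, from positive to negative, so all its partial integrals are then nonnegative.

By (4), we have $\omega_+(u)\ge\omega^*(u)\exp(\eta u\mathbf 1\{l\ge3\})$, where
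$$\omega^*(u)=\left(\frac{\cosh(\zeta_m/2)}{\cosh((\zeta_m+u)/2)}\right)^{m+1}.$$
Taking $\omega^*$ itself as the variable of integration gives $\int_0^\infty\omega^*=r_n^*$.

Next, $S_l(\bar\zeta)\ge-1/2$ and $S_l'\le(n+1)/4$ give $\omega_-(u)\ge\exp(-u/2-(n+1)u^2/8)$. As $n\ge3$, the integral of this function is at least
$$\frac2{\sqrt{n+1}}\int_0^\infty\exp(-w/2-w^2/2)\,dw>\frac{1.68}{\sqrt{n+1}}>r_n^*.$$
The last inequality uses $r_n^*<1.6\sqrt m/(m+1)\le1.6/\sqrt{n+1}$.

Thus every maximizing tie-margin rule has a pure equilibrium with $e=C$. So does every convex combination of such rules, since (3) is linear in $F$.

**Step 3: No rule does better.** We show that every $l$ admits $\alpha,\beta\ge0$ such that
$$r\psi_l[t]\le C\{1+\alpha(1/t-1)+\beta(t-1)\},\qquad5\alpha+\tfrac54\beta\le1.\tag{5}$$
Let $w=\ln(pq)$. Then $d\ln\psi_l/dw=S_l/\Delta$, extended continuously to $\zeta=0$. This is nondecreasing in $\zeta\ge0$, because $\tau_{l-1}/\tau_1$ is nonincreasing. Hence $\ln\psi_l$ is concave in $w$.

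*Case 1: $S_l/\Delta\ge0$ at $\bar\zeta$.* Then $\psi_l$ has a global maximizer $\zeta_0\in[0,\bar\zeta]$. On $[\zeta_0,\infty)$, $S_l$ increases from zero. Every tangent to $\ln\psi_l$ on that interval therefore lies above $\ln\psi_l$ on the whole line.

Take the tangent at the largest $\zeta_1\in[\zeta_0,\bar\zeta]$ with $S_l(\zeta_1)\le S^*$. Either $\zeta_1=\bar\zeta$ or its slope is $-S^*$. By the Lipschitz bound, its value at $\bar\zeta$ is at most $\ln\Psi(\bar\zeta)$. With $\beta=rS_l(\zeta_1)\in[0,0.8]$, we get $r\psi_l[t]\le Ct^\beta\le C\{1+\beta(t-1)\}$.

*Case 2: $S_l/\Delta<0$ at $\bar\zeta$.* Let $\bar w=\ln(\bar p\bar q)$, $q_0=\min\{\bar q,q_m\}$, and $b_0=q_0/(1-2q_0)$. By (4), $d\ln\Psi/dw\ge-b_0$ for $w\le\bar w$.

Take the tangent to $\ln\psi_l$, as a function of $w$, at the largest $w_1\le\bar w$ where its slope is at least $-b_0$. Such a point exists because the slope is positive as $w\to-\infty$. As in Case 1, we obtain
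$$r\psi_l\le C\,\Gamma,\qquad\Gamma=\left(\frac{\bar p\bar q}{pq}\right)^b,\qquad0\le b\le b_0.$$
Put $\nu=br(\bar p-\bar q)\le rq_m$. The inequalities $b\le(\sqrt m-1)/2$, $r<1.6\sqrt m/(m+1)$, and $(\sqrt m-1)/(m+1)<0.208$ give
$$br<0.8,\qquad\nu<1/6,\qquad br^2/2<0.14.$$
Let $s=\ln t$ and $U=d\ln\Gamma/ds=-br\Delta$. Then $U(0)=-\nu$ and $U'=\frac12br^2(1-\Delta^2)\le0.14(1-U^2)$.

Set $\beta=\frac4{25}(1-5\nu)$ and $\alpha=\beta+\nu$. Then $5\alpha+\frac54\beta=1$ and $2\sqrt{\alpha\beta}>0.14$. The expression in braces in (5) can be written as
$$Q=2\sqrt{\alpha\beta}\,\{\chi+\cosh(s-s_0)\},\qquad\chi=\frac{1-\alpha-\beta}{2\sqrt{\alpha\beta}}\ge1.$$
Its logarithmic derivative $V$ satisfies $V(0)=-\nu$ and
$$\frac{V'}{1-V^2}=\frac{1+\chi\cosh(s-s_0)}{1+2\chi\cosh(s-s_0)+\chi^2}\ge\frac1{1+\chi}\ge2\sqrt{\alpha\beta}>0.14.$$
So $\operatorname{artanh}V-\operatorname{artanh}U$ is increasing and vanishes at $s=0$. Hence $Q/\Gamma$ attains its minimum, one, at $s=0$. This proves (5).

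Property (5) is preserved by convex combinations, and Cauchy–Schwarz gives $\sqrt\alpha+\sqrt\beta\le1$. By Lemma 2(ii), every neutral rule has $e\le C$. Equality requires every equilibrium to be the pure candidate, so the rule uses only maximizers of $\psi_l(\bar q)$. This proves (i).

**Step 4: Sharpness.** Take $r$ slightly above $r_n^*$, and choose $\kappa$ so that $\bar q=q_m$. For the maximizing rule with $l\ge3$, the conditions on $r$ in Step 2 hold strictly at $r_n^*$. That rule therefore still yields $e=C$.

Under majority rule, $\omega_+=\omega^*$, so $B$'s candidate payoff is $(r_n^*-r)\Psi(\bar\zeta)<0$. There is no pure equilibrium. Log-concavity gives $f[t]\le Ct^{rS^*}$ with $rS^*<1$, and Lemma 2(ii) yields $e<C$. ∎

## Appendix B. Proof of Theorem 2

Here $n\bar q=j+d$, $0\le d<\ln2$, and $H_{j+1}(\bar q)\le1/2\le H_j(\bar q)$. Put
$$\bar M=\varphi_{j+1}(\bar q)=\tfrac12\mathbb E|K-n\bar q|,\qquad L=\mathbb E(K-j)_+=\bar M+dH_{j+1}(\bar q).$$
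Since $\mathbb E|K-j|=2L-d$,
$$e^*=\min\{r\bar M,\ rL/(1+rd),\ 1/2\}.$$
The middle term is a weighted average of $r\bar M$ and $H_{j+1}(\bar q)$. It follows that the three terms are minimal in cases (a), (b), and (c), respectively.

In case (b), we have $H_{j+1}(\bar q)<e^*<1/2$. We also have $1\le j\le n-2$, because $\varphi_1\le H_1$ and $\varphi_n=npH_n$.

### B.1 The upper bound

Lemma 1 gives $e\le1/2$. For the other two terms we construct affine majorants.

**Tangents.** The derivative of $\varphi_k+\delta H_k$ is $H_k'\{k+\delta-(n+1)q\}$. Its tangent at $q$ therefore takes the values
$$qH_k'(nq+1-k-\delta)+\delta H_k\ \text{ at }0,\qquad pH_k'(k+\delta-nq)+\delta H_k\ \text{ at }1.\tag{6}$$

**Lemma B.1.** *Let $F$ be a convex combination of $H_j$ and $H_{j+1}$, with $F=H_1$ if $j=0$. Let $\delta\in\{0,d\}$, and let $\Lambda$ be the tangent to $G=\varphi_F+\delta F$ at $\bar q$. If $\Lambda(1)\ge\delta$, then $G\le\Lambda$ on $[0,1]$.*

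**Proof.** By (6), $\Lambda(0)\ge0$. Also $\Lambda(\bar q)\ge\delta$, since $G(\bar q)=L\ge d$ when $\delta=d$.

Expand in the Bernstein basis $\binom{n+1}sq^sp^{n+1-s}$. The coefficients of $G$ are $0$ for $s<j$ and $\delta$ for $s>j+1$. Those of $\Lambda$ are $\Lambda(s/(n+1))$, and $(j+2)/(n+1)\ge\bar q$. So $\Lambda-G$ can have negative coefficients only at $s=j$ and $s=j+1$.

Unless $\Lambda=G$, apply Descartes' rule of signs in the variable $q/p$. The double root at $\bar q$ forces the sign pattern $+,-,+$, and there is no further root in $(0,1)$. Hence $\Lambda\ge G$. ∎

**The bound $e\le r\bar M$.** Let $M(q)=\max_k\varphi_k(q)$. By (1), $M=\varphi_k$ when $k-1\le nq\le k$. On this interval, $M_p:=M/p=k\theta_k$ increases to the maximum of $k\theta_k$. Likewise, $M_q:=M/q=(n-k+1)\theta_{k-1}$ decreases from the maximum of $(n-k+1)\theta_{k-1}$. Therefore
$$\widehat\varphi_k\le\bar pM_p(k/n)\le\bar M\quad(k\le j),\qquad\widehat\varphi_k\le\bar qM_q((k-1)/n)\le\bar M\quad(k\ge j+2).\tag{7}$$
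Lemma B.1 gives $\widehat\varphi_{j+1}=\bar M$. By Lemma 2(i), every rule has $e\le r\bar M$.

**The middle term.** Only case (b) with $d>0$ remains. Put $i=n-j\ge2$. For $k\le j$, let $J_k=(1-d)H_k+dH_{j+1}$, and put $\varphi^0=\varphi_{J_j}(\bar q)$.

**Lemma B.2.** *(i) $J_j(\bar q)\ge1/2$.*

*(ii) $\widehat\varphi_F\le\varphi^0$ for every $F=J_k$ and every $F=H_k$ with $k\ne j+1$.*

*(iii) $\widehat{\varphi_F+dF}\le L$ for every $F=J_k$ and every $F=H_k$ with $k\ge j+1$.*

This lemma completes the upper bound. If $d\sum_{k\le j}a_k\ge(1-d)a_{j+1}$, then $F$ is a convex combination of the rules in (ii). By Lemma 2(i) and part (i),
$$e\le r\varphi^0=r\{L-dJ_j(\bar q)\}<r(L-de^*)=e^*.\tag{8}$$
Otherwise, $F$ is a convex combination of the rules in (iii), and Lemma 2(i) with $\delta=rd$ gives
$$(1+rd)e\le e+rdh\le rL=(1+rd)e^*.\tag{9}$$

**Proof of Lemma B.2.** (i) Temporarily let $d=nq-j$ vary with $q\in[j/n,(j+1)/n]$. The derivative of $H_{j+1}+(1-d)\theta_j$ is $\theta_jd(d-p)/(pq)$. Its minimum is at $d=p$, where $(n+1)q=j+1$. There it equals $\mathbb P(\mathrm{Bin}(n+1,q)\ge j+1)$, which is at least $1/2$ because the mean is an integer.

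(ii) With $d$ still varying, $\varphi^0=\theta_j(jp+d^2)$, which equals $M$ at both ends of the interval. Differentiation gives
$$\left(\frac{\varphi^0}p\right)'=\frac{d\theta_j}{pq}\left(nq+\frac{d(1-d)}p\right)\ge0,\qquad\left(\frac{\varphi^0}q\right)'=\frac{\theta_j}{pq^2}\{d^2(p-d)-(1-d)jp\}\le0.$$
With (7), this proves the claim for $H_k$, $k\ne j+1$.

Now fix $d$ again. For $F=J_j$, (6) gives $\Lambda(1)=\bar pd(1-d)(H_{j+1}'-H_j')\ge0$, so Lemma B.1 applies.

For $J_k$ with $k<j$, we have $j\ge2$ and use
$$M_p((j-1)/n)=j\theta_j((j-1)/n)\le j\theta_j(\bar q).\tag{10}$$
Since $\theta_j$ decreases beyond $j/n$, it suffices to check (10) at $d=0.7>\ln2$. There it follows from
$$j\ln\frac{j+0.7}{j-1}\ge1.7\ge i\ln\frac{i+1}{i-0.7}.$$
The left inequality holds because the logarithmic mean is at most the arithmetic mean. The right one holds for $i\ge3$ because the logarithmic mean is at least the geometric mean, and for $i=2$ because $2\ln(30/13)<1.68$. By (7) and (10), $\widehat\varphi_k\le\varphi_j(\bar q)$ for $k<j$. Hence $\widehat\varphi_{J_k}\le(1-d)\varphi_j(\bar q)+d\bar M=\varphi^0$.

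(iii) Put $G_k=\varphi_k+dH_k=\sum_{s\ge k}(s-nq+d)\theta_s$. Then $G_j(\bar q)=G_{j+1}(\bar q)=\max_kG_k(\bar q)=L$.

*The rules $H_{j+1}$ and $J_j$.* At $\bar q$, we have $\theta_{k-1}/\theta_k\le(i-d)/(i+1)$ for $k\le j$. Summing a geometric series gives $\mathbb P(K<j)\le(i-d)\theta_j$. Also $\bar pH_{j+1}'=i\theta_j$. By (6), the two tangents have $\Lambda(1)=i\theta_j+dH_{j+1}$ and $\Lambda(1)=d(i\theta_j+J_j)$, respectively. Both values are at least $d$, since
$$d(1-H_{j+1})\le d(i+1-d)\theta_j\le i\theta_j,\qquad1-J_j\le i\theta_j.$$
Lemma B.1 applies to both rules.

*The rules $H_k$ with $k\ge j+2$.* The first expression in (6), with $\delta=d$, equals $G_k-qG_k'$. On $[0,\bar q]$ it is nonpositive, because $nq+1-k-d\le-1$ and $H_k\le qH_k'$ by convexity of $H_k$ there. So $G_k/q$ is nondecreasing on $[0,\bar q]$.

On $[\bar q,1]$, an index $s$ maximizing $G_s(q)$ satisfies $nq+1-s-d\ge0$. So $\max_sG_s/q$ is nonincreasing there. Hence $G_k\le Lq/\bar q$ on $[0,1]$.

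*The rules $J_k$ with $k<j$.* Let $\Lambda_j,\Lambda_{j+1}$ be the tangents to $G_j,G_{j+1}$ at $\bar q$. We show that
$$(1-d)G_k+dG_{j+1}\le(1-d)\Lambda_j+d\Lambda_{j+1}.$$
On $[\bar q,1]$, this follows from $G_k\le G_j$ and the case $J_j$. On $[0,\bar q]$, it suffices to prove $G_k\le\Lambda_j$. For this, we show that $\max_{s\le j}G_s$ has slope at least $\Lambda_j'=-j\theta_j(\bar q)$ there.

A maximizing $s$ satisfies $nq\le s+d$. If $s<j$, then $G_s'\ge-s\theta_s(q)\ge-j\theta_j(\bar q)$ by (10). If $s=j$, put $u=n(\bar q-q)/q$, so that $-G_j'=j\theta_j(q)(1-u)$. Since $d\le n\bar p$,
$$\ln\frac{\theta_j(q)}{\theta_j(\bar q)}=\int_q^{\bar q}\frac{nz-j}{z(1-z)}\,dz\le\frac{d(\bar q-q)}{q\bar p}\le u.$$
As $(1-u)\exp(u)\le1$, we again obtain $-G_j'\le j\theta_j(\bar q)$. ∎

### B.2 Attainment

Call a rule *regular* if it is some $H_k$, or if it is $H_{k+1}+\gamma\theta_k$ with $\min\{k,n-k\}\ge1/r$.

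Under a regular rule, $B$'s marginal prize $f[t]/t$ is single-peaked, possibly decreasing throughout. For $H_k$, its elasticity in $o=q/p$ is $k-1/r-(n+1)q$, which is decreasing. For two thresholds, the elasticity is
$$k-\frac1r+\frac{bo}{1+bo}-\frac{(n+1)o}{1+o}$$
for some $b>0$. Clearing denominators gives a quadratic with nonnegative constant term and negative leading term. Its sign on $o>0$ changes at most once, from positive to negative.

The function $F-f$ tends to zero as $t\to0$, and its derivative is $-t\,d^2F[t]/dt^2$. Hence there is $t_B\in[0,\infty)$ such that $F-f$ is negative for $t<t_B$ and positive for $t>t_B$. For positive $t\ge t_B$, the tangent to $F[\cdot]$ at $t$ lies above the whole graph. A choice of $B$ that satisfies his first-order condition against a pure opponent at such a ratio is thus a best response.

Symmetrically, there is $t_A\in(0,\infty]$ such that $1-F-f$ is positive for $t<t_A$ and negative for $t>t_A$. Player $A$'s first-order condition is sufficient at ratios $t\le t_A$. In particular, the pure candidate of a regular rule is an equilibrium whenever both candidate payoffs are nonnegative.

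**Case (a).** The rule $H_{j+1}$ is regular, and $r\bar M\le H_{j+1}(\bar q)\le1/2$. It therefore yields $e=r\bar M=e^*$.

**Case (b).** Choose $\gamma$ so that $F=H_{j+1}+\gamma\theta_j$ has $F(\bar q)=e^*$. Then $r\varphi_F(\bar q)=r(L-de^*)=e^*$. The candidate payoffs are $0$ and $1-2e^*$, so only regularity needs checking.

At $\bar q$, (1) gives $\varphi_{j+1}\le(n-j)H_{j+1}$. Since (a) does not apply, $r(n-j)>1$. Moreover,
$$r>\frac{H_{j+1}}{\varphi_{j+1}}\ge\frac1{j+1}\left(\frac1{\bar p}+\frac{(n-j-1)\bar q}{(j+2)\bar p^2}\right)\ge\frac1{j+1}\left(1+\frac{(n+1)\bar q}{j+2}\right)\ge\frac2{j+2}.$$
Thus $rj>1$ if $j\ge2$. If $j=1$, then $r>2/3$, which outside the window means $r=1$.

**Case (c).** Let $k=\lceil1/r\rceil$. We have $\sqrt{n\bar p\bar q}\ge\mathbb E|K-j|\ge1/r$, so $n\min\{\bar p,\bar q\}>r^{-2}$. Outside the window, this implies $n\min\{\bar p,\bar q\}\ge k$. The path from $H_k$ to $H_{n+1-k}$ through mixtures of adjacent thresholds consists of regular rules. Along it, the value $h$ varies continuously.

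*Step 1: $h\ge1/2$ under $H_k$.* The value is nondecreasing in $\bar q$, so for this step we may assume $n\bar q=k$. Then $F[1]\ge1/2$. If $t_A\ge1$, player $B$ guarantees $F[1]$ in the zero-sum game by spending $f[1]$.

The probabilities $\theta_0,\dots,\theta_{k-1}$ are increasing, so
$$\frac{f[1]}{1-F[1]}=r\{k-\mathbb E(K\mid K<k)\}\le\frac{r(k+1)}2.$$
This is at most one when $k\ne2$, and then $t_A\ge1$.

It remains to treat $k=2$ with $t_A<1$. Here $n\ge4$. The function $t(1-F[t])$ is maximized at $t_A$, where $t\le q/\bar q=nq/2$. Hence, at that point,
$$2t(1-F[t])\le nqp^n+n^2q^2p^{n-1}\le\exp(-1)+\tfrac{64}{15}\exp(-2)<1.$$
The second term was bounded by maximizing at $q=2/(n+1)$. It follows that $F[1/(2x)]+x\ge1$ for all $x$, so spending $1/2$ guarantees $B$ at least $1/2$.

*Step 2: Full dissipation.* By symmetry, $h\le1/2$ under $H_{n+1-k}$. Choose a rule on the path with $h=1/2$. Both payoffs equal $1/2-e$. Suppose they are positive.

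Neither player has an atom at zero. Such an atom earns nothing unless the opponent also has one, and in that case some player gains by moving it slightly upward. Payoffs thus tend to zero with own expenditure, so the supports have positive minima $\underline x$ and $\underline y$. By (2), $B$'s payoff at $\underline y$ is $\mathbb E(F-f)[\underline y/X]$. It is positive, so $\underline y/\underline x>t_B$. The same argument for $A$ gives $\underline y/\underline x<t_A$. Hence $t_B<t_A$.

If $t_B\le1\le t_A$, the pure candidate is an equilibrium and $F(\bar q)=1/2$. By (1), the rule maximizes $\varphi_F(\bar q)$ among rules with this expected prize, since it rewards the highest counts first. So $e=r(L-d/2)=\frac r2\mathbb E|K-j|\ge1/2$, a contradiction.

If $t:=t_B>1$, let $A$ spend $f[t]/t$. Let $B$ spend $f[t]$ with probability $1/t$ and zero otherwise. Both of $B$'s choices are best responses, with payoff zero. Player $A$'s first-order condition holds, and it is sufficient because $t<t_A$. This equilibrium contradicts Lemma 1, as $B$'s equilibrium payoff is positive. The case $t_A<1$ is symmetric. Therefore $e=1/2$. ∎

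### B.3 The exception is necessary

Consider case (b) with $j=1$, $d>0$, and $r<1$. It occurs, for example, when $n=3$, $7/8<r<1$, and $\bar q$ is slightly above $1/3$.

If $e=e^*$, then (8) and (9) force $h=e$, so $B$'s payoff is zero. This requires $a_1=0$, since otherwise a small expenditure $y$ earns a prize of order $y^r$. Hence $F\le H_2$. By spending $\max_tH_2[t]/t$, player $A$ holds the value to at most that number.

The maximum is attained at some $t>1$ with $H_2=r\varphi_2$. At this point,
$$(1+rd)H_2=rG_2\le r\Lambda_2<rLq/\bar q\le rLt,$$
where the strict inequality uses $\Lambda_2(0)>0$. Thus $h<e^*$, a contradiction.

## Appendix C. Proof of Theorem 3

Under a neutral rule, let $P(z)$ be the expected prize of a player whose effort is $z$ times the opponent's. Then $P(z)+P(1/z)=1$.

**Part (iii).** If a pure equilibrium attains the bound, imitation is a best response for $A$. Her first-order conditions give $r\varphi_F(\bar q)=e$ and $r\varphi_F(1/2)=e/\kappa$. The formula for $\psi_l$ in Appendix A, with $\bar\zeta=r\ln\kappa$, yields
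$$\kappa=\frac{\varphi_F(\bar q)}{\varphi_F(1/2)}\le\cosh(n\bar\zeta/2)\le\exp\{(nr\ln\kappa)^2/8\}.$$
So $\ln\kappa=0$ or $\ln\kappa\ge8/(nr)^2$.

**Part (ii).** By compactness, it suffices to treat $\kappa\ge1$ near a given $\kappa_0\ge1$. Put
$$R=\kappa_0+\tfrac12,\qquad z_0=\frac R{2\kappa_0}<1,\qquad c=\frac1{4\kappa-2},\qquad\epsilon=\frac{\kappa-1}{R-1}.$$
Choose the unit of total effort so that it costs $A$ the amount $c$. Let $B$ exert one unit. Let $A$ exert $R$ units with probability $\epsilon$ and one unit otherwise. Each player's expected expenditure is $\kappa c$, which is the bound. We seek a rule with
$$P'(1)=P'(R)=c,\qquad P(R)=\tfrac12+c(R-1),\tag{11}$$
and
$$\begin{aligned}P(z)&\le\tfrac12+c(z-1)&&(z\ge0),\\P(z/R)&\le P(1/R)+cR(z-1)&&(z\ge z_0),\\(1-\epsilon)P(z)+\epsilon P(z/R)&\le\kappa cz&&(0\le z\le z_0).\end{aligned}\tag{12}$$
The first inequality makes both of $A$'s efforts optimal. By (11), $B$'s payoff is zero. The first two inequalities, weighted by $1-\epsilon$ and $\epsilon$, exclude his deviations to $z\ge z_0$. The third excludes the rest.

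*Step 1: A smooth solution at $\kappa=\kappa_0$.* Let $P_0(z)=c(2\kappa-1/z)_+$ for $z\le1$. By symmetry, $P_0(z)=\min\{1,\frac12+c(z-1)\}$ for $z\ge1$. This function satisfies (11) and the first inequality in (12), the latter strictly on $(0,1)$.

It is concave on $[1/(2\kappa),\infty)$ and strictly concave near $1/R$. This gives the second inequality, strictly for $z\ne1$.

For $0<z\le z_0$, we have $P_0(z/R)=0$. Since $\kappa(1-\epsilon)=\kappa/(2\kappa-1)\le1$,
$$\kappa z+(1-\epsilon)/z\ge2\sqrt{\kappa(1-\epsilon)}\ge2\kappa(1-\epsilon).$$
Equality throughout would require $\kappa=z=1$. So the third inequality is strict.

Raise $P_0$ slightly on $(0,1)$, and lower it symmetrically on $(1,\infty)$, to obtain a smooth nondecreasing $P_1$ with these properties:

- It vanishes near zero and equals $\frac12+c\ln z$ near one.
- It exceeds $P_0$ on $[1/(2\kappa),1)$, except at $1/R$.
- Near $1/R$, the difference $P_1-P_0$ is small in $C^2$ and has a nondegenerate minimum of zero at $1/R$.

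For a small enough modification, $P_1$ satisfies (11) and (12). For $z>0$, the inequalities are strict except at the tangencies prescribed by (11), where the second derivatives are strictly ordered.

*Step 2: Implementation.* Choose three smooth functions $V_s$ with $V_s(z)=-V_s(1/z)$, supported near $1/R$, $1$, and $R$, on which the three functionals in (11) are linearly independent. Define a rule by
$$v(k)=W(k/n),\qquad W\!\left(\frac{z^r}{1+z^r}\right)=P_1(z)+\sum_{s=1}^3\beta_sV_s(z).$$
For small $\beta$, this is a nondecreasing neutral rule. Its expected prize is the Bernstein polynomial of $W$, which converges to $W$ in $C^2[0,1]$. Thus, for large $n$ and $\kappa$ near $\kappa_0$, the linear system (11) has a small solution $\beta$. The inequalities (12) then persist on compact subsets of $(0,\infty)$, because the tangencies are exact and nondegenerate.

For large $z$, they follow from $P\le1$. Near zero, we have $v(k)=0$ for $k\le\xi n$, where $\xi>0$ is fixed. Hence $P(z)\le(2z^{r\xi})^n\le z^2$ on a fixed neighborhood of zero for all large $n$. The right sides of the first and third inequalities are at least $cz$, so these hold there as well. The proposed profile is therefore an equilibrium. ∎
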